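# Searching with Lies: One Interval Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search for an unknown number when up to $e$ answers may be false and every question must name a union of few intervals. Let $k_e$ be the least number of intervals per question with which Berlekamp's volume bound can be met exactly for $m$-bit numbers, for all large $m$. The best general bound known was $k_e=O(e^2)$, and $k_e$ was conjectured to be linear in $e$. We prove that $k_e=1$ for every $e\ge1$.

More generally, fix $e$ and let $S(q)$ be the volume bound on the size of a domain that can be searched with $q$ questions. For large $q$, single intervals handle every size up to $(1-2^{-\Omega(q)})S(q)$. Unions of two intervals handle every size up to $S(q)-2$, and plain comparisons handle every size up to $(1-O(\log q/q))S(q)$. This improves results of Rivest et al. [JCSS 1980], Cicalese [Theory Comput. Syst. 2014], and Cicalese and Rossi [TCS 2020].

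**Keywords:** Rényi–Ulam Game, Interval Questions, Perfect Strategies, Query Complexity

## 1 Introduction

### 1.1 Problem statement

In the Rényi–Ulam game, a responder holds a number $x^*\in\{1,\dots,n\}$. A questioner must identify it with $q$ adaptive questions of the form "is $x^*\in A$?", and up to $e$ answers may be false. Berlekamp's *volume bound* [2] says that this is possible only if
$$n\le S(q):=\frac{2^q}{\sum_{i=0}^{e}\binom qi}.$$
Let $q_{\min}(n)$ be the least $q$ satisfying this inequality. A strategy with $q_{\min}(n)$ questions is called *perfect*. By the work of Spencer [16], for fixed $e$ there are perfect strategies for $n=2^m$ and all large $m$, provided that the sets $A$ are unrestricted.

We ask how simple the sets can be. A *$k$-interval question* uses a union of at most $k$ intervals, so a 1-interval question reads "is $a\le x^*\le b$?". A *comparison* reads "is $x^*\le b$?". Following [4], let $k_e$ be the least $k$ such that, for all sufficiently large $m$, some perfect strategy for $n=2^m$ uses only $k$-interval questions. The problem, raised in [3, 4], is to determine $k_e$.

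### 1.2 Overview of our results

Throughout, $e\ge1$ is fixed. Implied constants and the meaning of "sufficiently large" may depend on $e$.

**Theorem 1.1.** *There is $c_e>0$ such that, for all sufficiently large $q$, the questioner wins with $q$ **single-interval** questions whenever*
$$n\le\left(1-2^{-c_eq}\right)S(q).$$

The exponentially small loss is what allows us to determine $k_e$.

**Corollary 1.2.** *For every $e\ge1$ we have $k_e=1$.*

A second interval reduces the loss to two elements of the domain.

**Theorem 1.3.** *For all sufficiently large $q$, the questioner wins with $q$ **two-interval** questions whenever $n\le S(q)-2$.*

Both theorems use a lemma about comparisons. It also shows that comparisons alone reach the volume bound asymptotically.

**Theorem 1.4.** *There is $C_e$ such that, for all sufficiently large $q$, the questioner wins with $q$ **comparisons** whenever*
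$$n\le\left(1-C_e\frac{\log q}{q}\right)S(q).$$

Since $S(q+1)/S(q)\to2$, it follows that $q_{\min}(n)+1$ comparisons suffice for all large $n$, and that $q_{\min}(n)$ suffice for a set of $n$ of density one.

*Table 1: Domain sizes searchable with $q$ questions. No strategy handles $n>S(q)$.*

| Questions | Sufficient condition | Statement |
|---|---|---|
| Comparisons | $n\le(1-O(\log q/q))\,S(q)$ | Thm. 1.4 |
| One interval | $n\le(1-2^{-\Omega(q)})\,S(q)$ | Thm. 1.1 |
| Two intervals | $n\le S(q)-2$ | Thm. 1.3 |

The proof gives $c_e=2^{-O(e)}$. We do not claim that the losses in the first two rows are optimal.

### 1.3 Comparison with previous works

#### 1.3.1 Interval questions

Mundici and Trombetta [9] showed that for $e=2$, two intervals give perfect strategies for every $m\ne2$. Cicalese [3] proved $k_1=1$ and $k_e=O(e^2)$, and conjectured $k_e=O(e)$. Cicalese and Rossi [4] proved $k_3\le4$ and stated the conjecture also in the form $k_e=\Theta(e)$. Corollary 1.2 proves the conjectured upper bound and refutes linear growth.

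*Table 2: Intervals per question sufficient for perfect strategies, for large $m$.*

| Lies | Intervals | Reference |
|---|---|---|
| $e=1$ | $1$ | Cicalese [3] |
| $e=2$ | $2$ | Mundici and Trombetta [9] |
| $e=3$ | $4$ | Cicalese and Rossi [4] |
| any $e$ | $O(e^2)$ | Cicalese [3] |
| any $e$ | $1$ | This work, Cor. 1.2 |

The papers [4, 9] also treat small $m$, about which we say nothing. Mundici and Trombetta point out that their theorem, which covers every $m\neq2$, fails for single intervals. This is compatible with Corollary 1.2, which permits finitely many exceptions. The equality $k_2=2$ quoted in [4], however, cannot hold under the asymptotic definition of $k_e$.

#### 1.3.2 Comparison questions

Rivest, Meyer, Kleitman, Winklmann and Spencer [12] showed that $\log_2n+e\log_2\log_2n+O(e\log e)$ comparisons suffice. For fixed $e$, this reaches a constant fraction of $S(q)$. For one lie, Spencer [15] obtained the fraction $5/8$. Further bounds appear in [1, 10] and are surveyed in [11]. For $e\ge2$ we know of no earlier result in which the fraction tends to one.

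### 1.4 Overview of the techniques

We use Berlekamp's weight [2], which a good question splits evenly. Near the end of the game the split must be exact. As in Spencer's work [16], we correct imbalances with *pennies*, the candidates that have used up all their lies and so have weight one. The difficulty is that an interval has only two endpoints, and there may be no pennies near them.

Two endpoints can bisect two measures at once. We always take one of them to be the weight, and use the other to prepare the end of the game. At first we bisect the weight of the game with $e-1$ lies, which leaves most of the real weight on pennies. Then we bisect a measure that also counts the runs of pennies, which gathers the other candidates into at most five clusters. A constant number of further questions leaves one cluster. From then on, one endpoint performs a comparison search inside the cluster, while the other moves among the pennies and keeps the split exact.

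In a comparison search, bisection fails when a heavy candidate sits at the median. We bound the weight of the other candidates and account for this one separately. Such a separation is used for probabilistic noise by Dereniowski, Łukasiewicz and Uznański [6], who remove the target or the heaviest element from their potential. Here the obstructing candidate carries a multiplier, which is halved whenever it would overload one side.

### 1.5 Other related work

Pelc [11] surveys searching with errors and its relation to coding with feedback. Dagan, Filmus, Kane and Moran [5] study comparisons with lies when $x^*$ has a known distribution. Dereniowski, Tiegel, Uznański and Wolleb-Graf [7] treat searching with lies in graphs.

## 2 Preliminaries

**Positions.** A *candidate* is a number that contradicts at most $e$ of the answers so far. Its *level* $\ell(x)$ is $e$ minus the number of answers it contradicts. A *penny* is a candidate of level $0$. An answer *demotes* the candidates that contradict it by one level, and demoted pennies disappear.

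A *position* is the ordered list of candidates with their levels. It is *won with $j$ questions* if some strategy leaves at most one candidate after any $j$ answers. Deleting candidates from a won position keeps it won. We may therefore increase $n$, or insert imaginary candidates, when convenient.

**Arcs.** Close the ordered list of candidates into a cycle. An *arc* is a set of cyclically consecutive candidates, possibly none or all of them. Asking about a set is equivalent to asking about its complement. Hence an arc can be asked as a 1-interval question, and a union of two arcs as a 2-interval question.

An arc remains an arc when candidates disappear. We keep the same name for a set as its members disappear. A *block* is a maximal arc of candidates of equal level. Asking an arc increases the number of blocks by at most two.

**Weights.** Put $B(j,\ell)=\sum_{i=0}^{\ell}\binom ji$, with $B(j,\ell)=\binom j\ell=0$ for $\ell<0$. When $j$ questions remain, define for a set $X$ of candidates
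$$w_j(X)=\sum_{x\in X}B(j,\ell(x)),\qquad u_j(X)=\sum_{x\in X}B(j,\ell(x)-1).$$
We call $w_j(X)$ the *weight* of $X$, and omit $X$ when it is the set of all candidates. Neither quantity increases during play. Define also
$$d_j(x)=\binom{j-1}{\ell(x)},\qquad d'_j(x)=\binom{j-1}{\ell(x)-1}.$$
Both are at most $j^e$. Moreover, $d_j(x)$ is at most the weight of $x$, and both equal $1$ for a penny.

For a function $\mu$ on the candidates, write $\mu(A)=\sum_{x\in A}\mu(x)$ and $\Delta\mu(A)=\mu(A)-\mu(A^c)$. Pascal's rule gives
$$B(j-1,\ell)+B(j-1,\ell-1)=B(j,\ell),\qquad B(j-1,\ell)-B(j-1,\ell-1)=\binom{j-1}{\ell}.$$
Consequently, after the answer "$x^*\in A$",
$$w_{j-1}=\tfrac12\bigl(w_j+\Delta d_j(A)\bigr),\qquad u_{j-1}=\tfrac12\bigl(u_j+\Delta d'_j(A)\bigr).\tag{1}$$
The same identities hold with all sums restricted to a subset of the candidates. Note that $\Delta d_j(A)$ has the parity of $w_j$.

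**Lemma 2.1 (Berlekamp [2]).** *If a position is won with $j$ questions, then $w_j\le2^j$.*

*Proof.* By (1), some answer always keeps at least half of the weight. At the end, $w_0$ is the number of candidates. ∎

Call a question *balanced* if $|\Delta d_j(A)|\le2j^e$, and put
$$\varepsilon(t)=\sum_{j>t}(2j^e+1)2^{-j}=O(t^e2^{-t}).$$
By (1), balanced questions asked while more than $t$ questions remain change $w_j/2^j$ by at most $\varepsilon(t)$ in total.

**Common tools.** The following estimates are proved in Appendix A.

**Proposition 2.2.**

1. *The non-pennies have total weight at most $(j+1)u_j$.*
2. *In the initial position, $u_q\le(2e/q)\,w_q$, provided that $q\ge2e$.*
3. *For fixed levels and any $i\ge0$, we have $w_{i+2e+1}(X)\le2^{2e}w_i(X)$.*

We also need the two-measure case of the Hobby–Rice theorem [8], with rounding.

**Lemma 2.3.** *For functions $\mu>0$ and $\nu\ge0$ on the candidates, some arc $A$ satisfies*
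$$|\Delta\mu(A)|\le2\max\mu\qquad\text{and}\qquad|\Delta\nu(A)|\le2\max\nu.$$

*Proof.* Represent the candidates by consecutive cells on a circle. Give the cell of $x$ length $\mu(x)$, and spread mass $\nu(x)$ uniformly over it. The mass of a half-circle minus that of its complement varies continuously under rotation, and changes sign after half a turn. So some half-circle bisects both length and mass.

Move each endpoint to the nearest cell boundary. Each move transfers at most half of a cell between the sides. It therefore changes $\Delta\mu$ by at most $\max\mu$, and $\Delta\nu$ by at most $\max\nu$. ∎

For $j>e$ we may take $\mu=d_j$, and the resulting arc is balanced.

## 3 Comparison Search Algorithm

Put $K=4^{e+1}$. The next lemma says that comparisons lose only a constant factor in weight, and lose nothing on pennies.

**Lemma 3.1.** *A position is won with $j$ comparisons if*
$$w_j(\text{pennies})+K\,w_j(\text{non-pennies})\le2^j.$$

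*Proof.* For a candidate $x$, let $\alpha(x)$ be one plus the largest level of a candidate to the left of $x$, or $0$ if there is none. Define $\beta(x)$ in the same way on the right. Give $x$ the multiplier
$$f(x)=\begin{cases}1&\text{if $x$ is a penny,}\\2^{\alpha(x)+\beta(x)}&\text{otherwise.}\end{cases}$$
Then $1\le f(x)\le K$, and multipliers never increase during play. It suffices to prove, by induction on $j$, that the position is won whenever
$$F_j:=\sum_xf(x)B(j,\ell(x))\le2^j.$$
For $j=0$ this inequality allows at most one candidate. So let $j\ge1$, and assume that there are at least two candidates.

A comparison is a cut $t$ in the list of candidates, where we allow cuts at both ends. Let $L(t)$ and $R(t)$ be the values of $F_{j-1}$ after the answers "left" and "right", computed with the old multipliers. They are integers, they bound the true values from above, and $L(t)+R(t)=F_j$. At the leftmost cut $L\le R$, and at the rightmost cut $R\le L$.

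Let $t$ be the last cut with $L(t)\le2^{j-1}$. If $R(t)\le2^{j-1}$, ask $t$ and apply induction. Otherwise there is a next cut $t'$, with a single candidate $x$ between $t$ and $t'$, and
$$L(t)<2^{j-1}<L(t'),\qquad R(t')<2^{j-1}.$$
In particular $f(x)d_j(x)=L(t')-L(t)\ge2$, so $x$ is not a penny.

Let $P$ and $Q$ be the contributions of the candidates other than $x$ to $L$ and $R$, respectively. They are the same for $t$ and $t'$, and
$$P+Q+f(x)B(j-1,\ell(x))\le2^j.\tag{2}$$
If $x$ is the last candidate then $P\ge Q$, and if it is the first then $P\le Q$. As $x$ is not both, one of two cases applies.

*Case 1: $P\le Q$ and $x$ is not last.* Ask $t'$. The answer "right" gives $F_{j-1}\le R(t')<2^{j-1}$. The answer "left" demotes every candidate to the right of $x$, so $\beta(x)$ drops by one and $f(x)$ is halved. With $f(x)$ denoting the old multiplier, (2) gives
$$F_{j-1}\le P+\tfrac12f(x)B(j-1,\ell(x))\le2^{j-1}.$$

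*Case 2: $Q\le P$ and $x$ is not first.* Ask $t$. The answer "left" gives $F_{j-1}\le L(t)<2^{j-1}$. The answer "right" lowers $\alpha(x)$, and the same calculation applies with $Q$ in place of $P$. ∎

### 3.1 Proof of Theorem 1.4 (Comparisons)

> **Algorithm 3.2** (Comparison search.)
>
> Let $J=\lceil2\log_2q\rceil$ and $H=K(J+1)$.
>
> While $j>J$ questions remain, ask a comparison $A$ minimizing $|\Delta(d_j+Hd'_j)(A)|$.
>
> Finish with the strategy of Lemma 3.1.

As the cut moves from left to right, $\Delta(d_j+Hd'_j)$ passes from a nonpositive to a nonnegative value, in steps of at most $2(1+H)j^e$. Its least absolute value is therefore at most $(1+H)j^e$.

Let $\Psi_j=w_j+Hu_j$. By (1) and Proposition 2.2(2),
$$\frac{\Psi_J}{2^J}\le\frac{\Psi_q}{2^q}+(1+H)\varepsilon(J)\le\frac n{S(q)}\left(1+\frac{2eH}q\right)+\frac1q$$
for large $q$. The right-hand side is at most $1$ if $n/S(q)\le1-(2eH+1)/q$. In that case Proposition 2.2(1) gives
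$$w_J(\text{pennies})+K\,w_J(\text{non-pennies})\le\Psi_J\le2^J,$$
so Lemma 3.1 applies. Since $H=O(\log q)$, the theorem follows. ∎

## 4 Interval Search Algorithm

We first describe positions that arcs can win even when the volume bound is tight. Then we show how to reach such a position.

**Lemma 4.1.** *A position with $w_j=2^j$ and at most one non-penny is won with $j$ arcs.*

*Proof.* The case $j=0$ is immediate. Otherwise let $x$ be a candidate of maximum level $\ell$. The other candidates are pennies, and their number is
$$2^j-B(j,\ell)\ge2^{j-1}-B(j-1,\ell)\ge0.$$
Ask the arc consisting of $x$ and the next $2^{j-1}-B(j-1,\ell)$ candidates. The answer "yes" leaves weight $2^{j-1}$, and by (1) so does the answer "no". Apply induction. ∎

**Lemma 4.2.** *Let $j\ge2e+1$ and $w_j\le2^j$. Suppose that an arc $Z$ contains all non-pennies and that $w_j(Z)\le2^{j-4e-3}$. Then the position is won with $j$ arcs.*

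*Proof.* Insert imaginary pennies after the end of $Z$ until $w_j=2^j$. Put $r=2e+1$. We have
$$K\,w_{j-r}(Z)\le K\,w_j(Z)\le2^{j-r}.$$
By Lemma 3.1, the position formed by $Z$ alone, ordered along the arc, is won with $j-r$ comparisons. We follow this strategy on $Z$, extending each comparison to an arc that halves the total weight exactly.

Suppose that $i+r$ questions remain, where $i\ge1$, and that the total weight is $2^{i+r}$. Since $Z$ is won with $i$ questions, Lemma 2.1 gives $w_i(Z)\le2^i$. By Proposition 2.2(3), $w_{i+r}(Z)\le2^{i+r-1}$. Hence the number $b$ of pennies outside $Z$ satisfies
$$b\ge w_{i+r}(Z)\ge d_{i+r}(Z).$$
Let the next comparison split $Z$ into a left part $Z_L$ and a right part $Z_R$. For $0\le y\le b$, let $A_y$ be the arc consisting of $Z_R$ and the $y$ pennies following $Z$. Then
$$\Delta d_{i+r}(A_y)=d_{i+r}(Z_R)-d_{i+r}(Z_L)+2y-b.$$
This number is even, because the total weight is even. It is nonpositive for $y=0$ and nonnegative for $y=b$, so it vanishes for some $y$. Ask that arc.

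When $r$ questions remain, the total weight is $2^r$ and at most one candidate of $Z$ is left. Lemma 4.1 finishes the game. ∎

The next procedure starts with $p$ questions left and has a constant parameter $M\ge1$. Put
$$\eta=2^{-9e-8},\qquad\gamma=\frac{\eta}{8M},\qquad j_1=\lceil2\gamma p\rceil,\qquad s=\lceil\log_2(6p)\rceil,\qquad\lambda=2\eta\,2^{j_1-s}.$$

> **Algorithm 4.3** (Gathering the non-pennies.)
>
> **Stage 1.** Until $j_1$ questions remain, ask the arc given by Lemma 2.3 for $\mu=d_j$ and $\nu=d'_j$. Then let the *core* $Y$ be the set of non-pennies. Its members stay in $Y$ for as long as they are candidates, even if they become pennies. If $Y$ is ever empty, stop.
>
> **Stage 2.** Repeat the following $s$ times. Call a maximal arc disjoint from $Y$ a *gap*, and mark the first candidate of each gap. Let $\nu$ equal $d_j$ on $Y$, $\lambda$ on the marked candidates, and $0$ elsewhere. Ask the arc given by Lemma 2.3 for $\mu=d_j$ and this $\nu$.
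>
> **Stage 3.** Fix the decomposition of $Y$ into maximal arcs $Y_1,\dots,Y_g$. While two of these sets contain non-pennies, ask a balanced arc that contains one of the two and is disjoint from the other.

**Lemma 4.4.** *Fix $M\ge1$ and let $p$ be sufficiently large. Consider a position with at most $p$ blocks and with*
$$w_p\ge2^{p-1},\qquad u_p\le M2^p/p.$$
*Then Algorithm 4.3 can be carried out, asks only balanced arcs, and stops with $j\ge\gamma p$ questions left. At that point some arc $Z$ contains all non-pennies and satisfies $w_j(Z)\le2^{j-4e-4}$.*

*Proof.* For large $p$ we have $j_1-s-5e\ge\gamma p>e$. As long as the questions have been balanced and $j\ge\gamma p$,
$$w_j\ge\bigl(\tfrac12-\varepsilon(\gamma p)\bigr)2^j\ge2^{j-2}.\tag{3}$$
If the algorithm stops because $Y$ is empty, take $Z=\emptyset$. We analyze the stages for as long as this has not happened.

*Stage 1.* By (1) and Lemma 2.3,
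$$u_{j_1}/2^{j_1}\le M/p+\varepsilon(\gamma p)\le2M/p.$$
Since $j_1+1\le4\gamma p$, Proposition 2.2(1) gives
$$w_{j_1}(Y)\le8\gamma M\,2^{j_1}=\eta\,2^{j_1}.$$
There are now at most $3p$ blocks, and hence at most $3p$ gaps.

*Stage 2.* Let $g_j$ be the number of gaps when $j$ questions remain, and put
$$\Phi_j=w_j(Y)+\lambda g_j.$$
For large $p$ we have $\lambda\ge p^e$, so $\max\nu\le\lambda$. Let $A$ be the side indicated by the answer. It is an arc with $|\Delta\nu(A)|\le2\lambda$.

All candidates outside the core are pennies, so those that survive form the set $A\setminus Y$. This set is a union of arcs, each beginning at a marked candidate or at the first candidate of $A$. The disappearance of other candidates can only merge these arcs. Thus $g_{j-1}$ is at most one plus the number of marked candidates in $A$. Combining this with (1), restricted to $Y$, we obtain
$$\Phi_{j-1}\le\tfrac12\bigl(\Phi_j+\Delta\nu(A)\bigr)+\lambda\le\tfrac12\Phi_j+2\lambda.$$
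At the end of the stage, $j_2=j_1-s$ questions remain, and
$$\Phi_{j_2}\le2^{-s}\bigl(\eta2^{j_1}+3p\lambda\bigr)+4\lambda\le5\lambda.$$
So there are at most five gaps, and $w_{j_2}(Y)\le10\eta\,2^{j_2}$. By (3) there is at least one gap. Therefore $Y$ consists of $g\le5$ arcs.

*Stage 3.* Let the *height* of $Y_i$ be its largest level, or $0$ if it is empty. The heights initially sum to at most $5e$. Each answer demotes all of some $Y_i$ of positive height, so at most $5e$ questions are asked. The weight of $Y$ does not increase, so throughout the stage
$$w_j(Y)\le10\eta\,2^{5e}\,2^j\le2^{j-4e-4}.\tag{4}$$

It remains to check that the required questions exist. Use the circle from the proof of Lemma 2.3 with $\mu=d_j$, and let $T$ be its length. By (3) and (4), at least $w_j(Y)\ge d_j(Y)$ pennies lie outside $Y$. So each $Y_i$ has length at most $T/2$.

Choose coordinates in which the two sets to be separated are $[0,a]$ and $[b,b']$, with $a\le b\le b'\le T$. Put $\theta=\min(b,T/2)$. The half-circle $[\theta-T/2,\theta]$ contains the first set, and the opposite half-circle $[\theta,\theta+T/2]$ contains the second. The ends of both sets are cell boundaries. Rounding the endpoints to the nearest cell boundaries therefore preserves both containments, and it produces a balanced arc.

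When the stage ends, at most one $Y_i$ contains non-pennies. Let $Z$ be this set, or the empty set if there is none. The bound on its weight follows from (4). ∎

### 4.1 Proof of Theorem 1.1 (One interval)

> **Algorithm 4.5** (Single-interval search.)
>
> Run Algorithm 4.3 with $p=q$ and $M=2e$.
>
> Finish with the strategy of Lemma 4.2.

Put $c_e=\gamma/2$. We may assume that $n=\lfloor(1-2^{-c_eq})S(q)\rfloor$, so that for large $q$
$$2^{q-1}\le w_q\le(1-2^{-c_eq})2^q.$$
The initial position has one block, and $u_q\le2e\,2^q/q$ by Proposition 2.2(2). Hence Lemma 4.4 applies. All questions of Algorithm 4.3 are balanced, so when it stops,
$$w_j/2^j\le1-2^{-\gamma q/2}+\varepsilon(\gamma q)\le1$$
for large $q$. All hypotheses of Lemma 4.2 now hold. ∎

### 4.2 Proof of Corollary 1.2 (Perfect strategies)

Let $q=q_{\min}(2^m)$. Then $B(q,e)\le2^{q-m}$, and $q\to\infty$ as $m\to\infty$. If the inequality is strict, integrality gives
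$$\frac{2^m}{S(q)}=\frac{B(q,e)}{2^{q-m}}\le1-\frac1{B(q,e)+1}\le1-2^{-c_eq}$$
for large $q$, because $B(q,e)=O(q^e)$. Theorem 1.1 then provides a perfect strategy. For $e\ge2$, equality occurs for only finitely many $q$ by Lemma A.1.

The case $e=1$ is known [3], but we include the remaining step. Suppose that $B(q,1)=2^{q-m}$. We maintain that after $t\le m$ questions the non-pennies form an arc of size $2^{m-t}$, and the pennies form the complementary arc, of size $t2^{m-t}$. For $t<m$ both sizes are even. Asking the arc from the middle of one to the middle of the other preserves the invariant and halves the weight. After $m$ questions Lemma 4.1 applies. ∎

### 4.3 Proof of Theorem 1.3 (Two intervals)

We set aside an arc of candidates and use the second interval to correct rounding errors inside it.

**Lemma 4.6.** *Let $j>e$, and let $G$ be an arc of at least $2j^e$ candidates, all of level $\ell$. Let $A$ be a balanced arc of the position with $G$ deleted. Then $G$ has a prefix $G'$ such that $A\cup G'$ is a union of at most two arcs of the full position and*
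$$|\Delta d_j(A\cup G')|\le\binom{j-1}{\ell},\qquad\bigl|2|G'|-|G|\bigr|\le2j^e+1.$$

*Proof.* Let $\delta$ be the value of $\Delta d_j(A)$ in the position without $G$, so that $|\delta|\le2j^e$. In the full position,
$$\Delta d_j(A\cup G')=\delta+\binom{j-1}{\ell}\bigl(2|G'|-|G|\bigr).$$
As $G'$ grows, this passes from a nonpositive to a nonnegative value in steps of $2\binom{j-1}{\ell}$. Some prefix therefore satisfies the first bound, and the second follows from it.

In the full cycle, $A$ is either an arc or a union of two arcs lying on either side of $G$. In the latter case, $G'$ extends the one that precedes $G$. ∎

We call $A\cup G'$ the *correction* of $A$ by $G$. To prove Theorem 1.3, we may assume that $n$ is the largest even integer not exceeding $S(q)-1$, since this is at least $\lfloor S(q)\rfloor-2$. Put $p=q-e$ and $M=e2^{e+1}$, and let $\gamma$ be the corresponding constant.

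> **Algorithm 4.7** (Two-interval search.)
>
> 1. Ask the first half of the domain. Let $G$ be the demoted half.
> 2. Repeat $e-1$ times: choose a balanced arc of the position without $G$, ask its correction by $G$, and replace $G$ by its demoted part.
> 3. Shrink $G$ to a sub-arc of size $\lceil2^{(1-\gamma/2)p}\rceil$. Run Algorithm 4.3 on the position without $G$, asking the correction of each question by the surviving part of $G$.
> 4. Finish with the strategy of Lemma 4.2.

The first question halves the weight exactly. In step 2, balanced arcs exist by Lemma 2.3. The set $G$ is an arc of a single level, which is at most $e-1$, and each question halves its size up to $O(q^e)$. As $n$ is exponential in $q$, Lemma 4.6 applies each time and gives $|\Delta d_j|\le q^{e-1}$.

After step 2, the arc $G$ consists of $n2^{-e}+O(q^e)$ pennies, which is enough for step 3. By (1),
$$\bigl|w_p-2^{-e}nB(q,e)\bigr|\le q^{e-1}.$$
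Since $S(q)-3<n\le S(q)-1$ and $B(q,e)=\Theta(q^e)$, for large $q$ this yields
$$2^p-O(q^e)\le w_p\le2^p.$$
Also $u_p\le u_q\le2e\,2^q/q\le M2^p/p$, and there are at most $4e$ blocks. The shrunken $G$ has weight $o(2^p)$. So the position without it satisfies the hypotheses of Lemma 4.4.

In step 3, each question changes $|G|/2^j$ by at most $(2j^e+1)2^{-j}$. This ratio therefore stays within $\varepsilon(\gamma p)+2^{-p}$ of $2^{-\gamma p/2}$. As $\gamma p\le j\le p$, we obtain inductively, for large $q$,
$$2j^e\le|G|\le2^{j-4e-4}.$$
Thus Lemma 4.6 keeps applying, now with $\ell=0$, and every question has $|\Delta d_j|\le1$. By (1) and integrality, the inequality $w_j\le2^j$ is preserved.

Let $Z$ be the arc provided by Lemma 4.4 in the position without $G$. One of $Z$ and $Z\cup G$ is an arc of the full position. It contains all non-pennies and has weight at most $2^{j-4e-3}$. Lemma 4.2 completes the proof. ∎

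## A Delegated Proofs

*Proof of Proposition 2.2.* For $\ell\ge1$ we have $\binom j\ell\le j\binom j{\ell-1}$, so $B(j,\ell)\le(j+1)B(j,\ell-1)$. Summing over the non-pennies gives part 1.

For $1\le i\le e\le q/2$ we have
$$\binom q{i-1}=\frac i{q-i+1}\binom qi\le\frac{2e}q\binom qi.$$
Summing over $i$ gives part 2.

For $\ell\le e$, Vandermonde's identity gives
$$B(i+2e+1,\ell)\le B(2e+1,e)\,B(i,\ell)=2^{2e}B(i,\ell),$$
which proves part 3. ∎

The last lemma is familiar from the theory of perfect codes (cf. [13]). It uses the following theorem of Siegel [14]: *if $f\in\mathbb Z[x]$ has at least two distinct complex roots, then the largest prime factor of $f(q)$ tends to infinity as the integer $q$ tends to infinity.*

**Lemma A.1.** *For fixed $e\ge2$, the number $B(q,e)$ is a power of two for only finitely many $q$.*

*Proof.* The polynomial $f(x)=e!\sum_{i=0}^e\binom xi$ is monic of degree $e$ and has integer coefficients. Suppose that it has only one root, so that $f(x)=(x-a)^e$. The coefficient of $x^{e-1}$ shows that $a$ is rational. Then $2=f(1)/f(0)$ is the $e$-th power of a rational number, which is impossible for $e\ge2$.

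Hence Siegel's theorem applies to $f$. If $B(q,e)$ is a power of two, every prime factor of $f(q)=e!\,B(q,e)$ is at most $e$. This can happen for only finitely many $q$. ∎
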